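\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Kadets theorem for polynomials]{An elementary proof of the Kadets theorem for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzo and Seip found how far the roots of unity may be moved without
destroying the $L^p$ Marcinkiewicz--Zygmund inequalities. We give a short
proof of both directions of their theorem, for all $1<p<\infty$, using only
partial fractions and basic properties of subharmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

J. Marcinkiewicz and A. Zygmund \cite{MZ37} proved that, for $1<p<\infty$,
the $L^p$ mean over the unit circle $\T$ of a polynomial of degree at most
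$n$ is comparable, uniformly in $n$, to its $L^p$ mean over the points
$\omega_{nj}=e^{2\pi ij/(n+1)}$, $0\le j\le n$. C.~K. Chui, X.-C. Shen, and
L. Zhong \cite{CSZ93} showed that each point may be displaced by a small
fraction of the spacing, and J. Marzo and K. Seip \cite{MS09} determined
exactly which fractions are allowed. The purpose of this note is to give a
direct proof of their result:

\begin{theorem}[Marzo--Seip]\label{main}
Let $1<p<\infty$, $q=\max(p,p/(p-1))$, and $\delta\ge0$. The condition
$\delta<1/(2q)$ is necessary and sufficient for the existence of a constant
$C=C(p,\delta)$ such that
\begin{equation}\label{MZ}
\frac{C^{-1}}{n+1}\sum_{j=0}^n|P(z_{nj})|^p
\le\int_0^{2\pi}|P(e^{i\theta})|^p\,\frac{d\theta}{2\pi}
\le\frac{C}{n+1}\sum_{j=0}^n|P(z_{nj})|^p
\end{equation}
for all $n\ge0$, all holomorphic polynomials $P$ of degree at most $n$, and
all points $z_{nj}\in\T$ with
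$|\arg(z_{nj}\overline{\omega_{nj}})|\le2\pi\delta/(n+1)$.
\end{theorem}

The corresponding statement for Paley--Wiener spaces is the $1/4$ theorem of
M.~I. Kadets \cite{Kad64} when $p=2$, and is due to Yu. Lyubarskii and Seip
\cite{LS97} for other $p$. The case $p=2$ of Theorem~\ref{main} has been
revisited by A. Yu and A. Townsend \cite{YT23}, who obtained \eqref{MZ} by
Kadets's orthogonality argument, and by T. Alemany and S. Nitzan
\cite{AN25}, who passed to exponential bases and also gave another proof of
sharpness.

For general $p$, the only proof we know of is that of \cite{MS09}. It rests
on the theorem of Chui and Zhong \cite{CZ99}, which translates \eqref{MZ}
into Muckenhoupt's $(A_p)$ condition. That condition is verified for $p=2$
through the Helson--Szeg\H{o} condition, and then for other $p$ by comparing
the generating polynomials of two different perturbations.

The proof below treats all $p$ at once and needs none of these steps. Nor
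does it assume the theorem of Marcinkiewicz and Zygmund, or that of M. Riesz
on conjugate functions. We observe that the argument of the generating
polynomial, suitably normalized, increases with each node. It is therefore
extremal for rigid rotations of the roots of unity, where it is explicit.
This confines the polynomial to a sector, and \eqref{MZ} then follows from
the sub-mean value inequality for one explicit function. For the necessity,
we write down polynomials that violate \eqref{MZ}.

Several ideas are borrowed. Estimating the argument of the generating
function at a distance from its zeros is S. Khrushchev's approach to the
Kadets theorem \cite{K79}, which is also followed in \cite{MS09}. Lagrange
interpolation is combined with weighted estimates for conjugate functions in
\cite{LS97} and \cite{CZ99}. The estimate we need, Lemma~\ref{conj}, is
known: it is essentially the easy half of the Helson--Szeg\H{o} theorem
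\cite{HS60} when $p=2$, and a special case of \cite{HMW73} in general. We
prove it from scratch by the method of S.~K. Pichorides \cite{P72}, with a
variant of his subharmonic function. Finally, the nodes in
Section~\ref{nec} and their limit function are, up to minor changes, those
of \cite{MS09}.

\section{Preliminaries}

We put $N=n+1$ and write $z_j$ and $\omega_j$ for $z_{nj}$ and
$\omega_{nj}$. Normalized arc length on $\T$ is denoted by $m$, and the norm
of $L^p(m)$ by $\|\cdot\|_p$. Recall that $\|F(\rho\,\cdot)\|_p$ is a
nondecreasing function of $\rho$ when $F$ is holomorphic. If $P$ has degree
at most $n$, we may apply this to $F(z)=z^nP(1/z)$ and the radii $1$ and
$1/r$ to get
\begin{equation}\label{dilate}
\|P\|_p\le r^{-n}\|P(r\,\cdot)\|_p,\qquad 0<r<1.
\end{equation}

Write $z_j=\omega_je^{it_j}$ with $|t_j|\le2\pi\delta/N$, and normalize the
generating polynomial as follows:
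\[
Q(z)=\prod_{j=0}^ne^{it_j/2}(1-\overline{z_j}z).
\]

\begin{lemma}\label{sector}
For $|z|<1$, we have $|\arg Q(z)|\le\pi\delta+\arcsin(|z|^N)$.
\end{lemma}

\begin{proof}
With principal values in each term, an argument of $Q(z)$ is
\[
A=\sum_{j=0}^n\Big(\frac{t_j}{2}+\arg(1-\overline{\omega_j}ze^{-it_j})\Big).
\]
This is an increasing function of every $t_j$, since
\[
\frac{\partial A}{\partial t_j}
=\frac12\re\frac{1+\overline{z_j}z}{1-\overline{z_j}z}>0.
\]
Hence $A$ lies between the two values obtained when all the $t_j$ equal
$2\pi\delta/N$ or all equal $-2\pi\delta/N$. Because
$\sum_j\log(1-\overline{\omega_j}w)=\log(1-w^N)$ for $|w|<1$, these values
are $\pm\pi\delta+\arg(1-e^{\mp2\pi i\delta}z^N)$. It remains to note that
$|\arg(1-w)|\le\arcsin|w|$.
\end{proof}

The second lemma accounts for the number $q$.

\begin{lemma}\label{conj}
Let $f$ and $G$ be holomorphic in a neighborhood of the closed unit disc.
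Suppose that $f(0)$ is real, and that $G\ne0$ and
$|\arg G|\le\gamma<\pi/(2q)$ on the closed disc. Then
$\|Gf\|_p\le C\|G\re f\|_p$, where $C$ depends only on $p$ and $\gamma$.
\end{lemma}

\begin{proof}
Put $\beta=\pi/(2q)$. For $w\neq0$, let $\theta(w)\in[0,\pi/2]$ be the angle
between $w$ and the imaginary axis, so that $|\re w|=|w|\sin\theta(w)$.
Define
\[
\Phi(w)=|w|^p\sin\big(\min\{p(\theta(w)-\beta),\,\pi/2\}\big),
\qquad\Phi(0)=0.
\]
We claim that $\Phi$ is subharmonic. The number $\tau=\beta+\pi/(2p)$ is at
most $\pi/2$, because $q\ge p/(p-1)$. Thus $\Phi(i\rho e^{it})=\rho^pg(t)$,
where $g$ has period $\pi$, equals $\sin(p(|t|-\beta))$ for $|t|\le\tau$, and
equals $1$ for $\tau\le|t|\le\pi/2$. On each smooth piece, $g''+p^2g$ is $0$
or $p^2$. The derivative $g'$ is continuous except at multiples of $\pi$,
where it jumps by $2p\cos p\beta$, and this is nonnegative because $q\ge p$.
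Hence $\Delta\Phi=\rho^{p-2}(g''+p^2g)\ge0$ in the sense of distributions
away from the origin. Integrating the nonnegative measure $g''+p^2g$ over a
period, we see that $g$ has nonnegative mean. This is the sub-mean value
inequality at the origin, and the claim follows.

Now set $\varepsilon=(\beta-\gamma)/2$. On $\T$ we have
\begin{equation}\label{pointwise}
\Phi(Gf)+\sin(p\varepsilon)\,|Gf|^p\le2(\sin\varepsilon)^{-p}\,|G\re f|^p.
\end{equation}
Indeed, this is trivial where $f=0$. Where $\theta(f)\le\varepsilon$, we
have $\theta(Gf)\le\gamma+\varepsilon=\beta-\varepsilon$, so that
$-\pi/2\le p(\theta(Gf)-\beta)\le-p\varepsilon$ and the left side is at most
$0$. Elsewhere $|f|\le|\re f|/\sin\varepsilon$, while the left side never
exceeds $2|Gf|^p$.

Since $f(0)$ is real, either $f(0)=0$ or
$\theta(G(0)f(0))\ge\pi/2-\gamma\ge\pi/4\ge\beta$. As $\Phi(Gf)$ is
subharmonic, we get in both cases
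\[
\int_\T\Phi(Gf)\,dm\ge\Phi(G(0)f(0))\ge0.
\]
The lemma follows by integrating \eqref{pointwise}.
\end{proof}

\section{Proof of the theorem: Sufficiency}

Let $\delta<1/(2q)$, and let $\gamma$ be the midpoint of the interval
$(\pi\delta,\pi/(2q))$. Define $r\in(0,1)$ by
$r^N=s$, where $s=\sin(\gamma-\pi\delta)$, and set $G(z)=Q(rz)$. Then
$|G(0)|=1$, and Lemma~\ref{sector} gives $|\arg G|\le\gamma$ on the closed
unit disc. Note also that $1-s\le N(1-r)\le\log(1/s)$. In this section, $C$
stands for various constants that depend only on $p$ and $\delta$.

We begin with two estimates for the Poisson kernels of the points $rz_j$,
\[
K_j(\zeta)=\frac{1-r^2}{|z_j-r\zeta|^2}
=\re\frac{1+r\overline{z_j}\zeta}{1-r\overline{z_j}\zeta},\qquad\zeta\in\T.
\]
If $d\ge1$ is the distance from $j-k$ to $N\mathbb{Z}$, then the angular
distance between $z_j$ and $z_k$ is at least $2\pi(d-2\delta)/N\ge\pi d/N$.
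Thus $|z_j-z_k|\ge2d/N$, and for every $j$,
\begin{equation}\label{sep}
\sum_{k\ne j}|z_j-z_k|^{-2}\le2\sum_{d\ge1}\frac{N^2}{4d^2}\le N^2.
\end{equation}
If $z_j$ is a node nearest to $r\zeta$, then $|z_k-r\zeta|\ge|z_k-z_j|/2$ for
all $k$. This gives the first estimate:
\begin{equation}\label{sum}
\sum_{k=0}^nK_k(\zeta)\le(1-r^2)\big((1-r)^{-2}+4N^2\big)\le CN.
\end{equation}
Next, $|z_k-r^2z_j|^2=r^2|z_k-z_j|^2+(1-r^2)^2$, so \eqref{sep} and the
inequality $1+x\le e^x$ yield
\[
\frac{|G(rz_j)|}{|Q'(z_j)|}
\le(1-r^2)\prod_{k\ne j}\Big(1+\frac{(1-r^2)^2}{|z_k-z_j|^2}\Big)^{1/2}
\le\frac CN.
\]
Since $p\gamma<\pi/2$, the function $|G|^p$ is majorized by the harmonic
function $\re(G^p)/\cos p\gamma$. Evaluating the latter at $0$ and at $rz_j$,
we get $\|G\|_p\le C$ and the second estimate:
\begin{equation}\label{int}
\int_\T|G|^pK_j\,dm\le\frac{|G(rz_j)|^p}{\cos p\gamma}
\le\frac{C}{N^p}|Q'(z_j)|^p.
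\end{equation}

Let now $P$ have degree at most $n$. The left inequality in \eqref{MZ} is
obtained by the usual Plancherel--P\'olya argument. By subharmonicity,
$|P(z_j)|^p\le\int_\T|P(\zeta/r)|^pK_j(\zeta)\,dm(\zeta)$. Hence \eqref{sum}
and \eqref{dilate}, applied to $P(\cdot/r)$, give
\[
\sum_{j=0}^n|P(z_j)|^p\le CN\|P(\cdot/r)\|_p^p\le CN\|P\|_p^p.
\]

For the right inequality, we expand $P/Q$ in partial fractions:
\[
\frac{P(z)}{Q(z)}=\sum_{j=0}^n\frac{2c_j}{1-\overline{z_j}z},
\qquad 2|c_j|=\frac{|P(z_j)|}{|Q'(z_j)|}.
\]
Equivalently,
\[
P(rz)=G(z)\big(f(z)+f(0)\big),\quad\text{where}\quad
f(z)=\sum_{j=0}^nc_j\frac{1+r\overline{z_j}z}{1-r\overline{z_j}z}.
\]
Since $|f(0)|=|G(0)f(0)|\le\|Gf\|_p$ and $\|G\|_p\le C$, it follows from
\eqref{dilate} that $\|P\|_p\le C\|Gf\|_p$. Write $f=f_1+if_2$, where $f_1$
and $f_2$ are obtained by replacing $c_j$ with $\re c_j$ and $\im c_j$.
Both functions are real at the origin, and on $\T$ their real parts are
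bounded in modulus by $\sum_j|c_j|K_j$. Using Lemma~\ref{conj} for $f_1$ and
$f_2$, then H\"older's inequality with \eqref{sum}, and finally \eqref{int},
we conclude that
\begin{align*}
\|P\|_p^p&\le C\int_\T|G|^p\Big(\sum_{j=0}^n|c_j|K_j\Big)^pdm\\
&\le CN^{p-1}\sum_{j=0}^n|c_j|^p\int_\T|G|^pK_j\,dm
\le\frac CN\sum_{j=0}^n|P(z_j)|^p.
\end{align*}

\section{Proof of the theorem: Necessity}\label{nec}

It is enough to show that the right inequality in \eqref{MZ} fails for
$\delta=1/(2q)$. Put $\alpha=1/q$, let $N=2M\ge4$, and take
\[
z_j=e^{2\pi i(j-\alpha)/N}\quad\text{for }0<j<M,
\qquad z_j=\omega_j\quad\text{otherwise}.
\]
After a rotation through $\pi\alpha/N$, which does not affect the best
constants in \eqref{MZ}, every node is at angular distance $2\pi\delta/N$
from its root of unity.

Set $F_N(z)=\prod_{j=0}^n(1-\overline{z_j}z)$. Fix $z$ with $|z|<1$, and let
$\ell(t)=\log|1-ze^{-it}|$. Then
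\[
\log\Big|\frac{F_N(z)}{1-z^N}\Big|
=\sum_{j=1}^{M-1}\Big[\ell\Big(\frac{2\pi(j-\alpha)}{N}\Big)
-\ell\Big(\frac{2\pi j}{N}\Big)\Big].
\]
By the mean value theorem, the right side is a Riemann sum for
$-\alpha\int_0^\pi\ell'(t)\,dt$ with its last term omitted. Therefore
\begin{equation}\label{limit}
\lim_{N\to\infty}|F_N(z)|=\Big|\frac{1-z}{1+z}\Big|^\alpha,\qquad|z|<1.
\end{equation}

If $p\ge2$, so that $\alpha p=1$, let $P_N$ be $F_N$ with its term of degree
$N$ deleted. That term has modulus $|z|^N$, so $|P_N(z_j)|=1$ for every $j$.
By \eqref{limit}, $|P_N|^p$ converges in the open disc to
$W(z)=|1-z|\,|1+z|^{-1}$.

If $p<2$, so that $\alpha p=p-1$, let $P_N(z)=F_N(z)/(1-z)$. Now $|P_N|^p$
converges in the open disc to $W(z)=|1-z|^{-1}|1+z|^{1-p}$, and $P_N$
vanishes at every node except $z_0=1$. Since
$\prod_{j=1}^n|1-\omega_j|=N$ and $\sigma(x)=\log\sin(\pi x/N)$ is concave on
$(0,N)$,
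\[
\log\frac{|P_N(1)|}{N}
=\sum_{j=1}^{M-1}\big(\sigma(j-\alpha)-\sigma(j)\big)
\le\alpha\sum_{j=1}^{M-1}\big(\sigma(j)-\sigma(j+1)\big)
=\alpha\log\sin\frac\pi N.
\]
Thus $|P_N(1)|^p\le N^p(\pi/N)^{p-1}=\pi^{p-1}N$.

In both cases, $P_N$ has degree at most $n$, and the means
$N^{-1}\sum_j|P_N(z_j)|^p$ are bounded. If \eqref{MZ} held, we would have
$\|P_N\|_p^p\le B$ with $B$ independent of $N$. Fatou's lemma would then give
\[
\int_\T W(\rho\zeta)\,dm(\zeta)
\le\liminf_{N\to\infty}\|P_N(\rho\,\cdot)\|_p^p\le B,\qquad0<\rho<1,
\]
and, applied once more as $\rho\to1$, also $\int_\T W\,dm\le B$. But $W$ is
not integrable on $\T$, because of its singularity at $-1$ in the first case
and at $1$ in the second. This completes the proof of Theorem~\ref{main}.

\end{document}
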